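\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\def\proof{\noindent{\bf Proof:\ }}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Combinatorial models of semiflows]{Combinatorial models of flows and semiflows on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B30, 37B35; Secondary 57Q10, 57N60, 57K40}
\keywords{combinatorial vector field, multivector field, flow modeling, semiflow, cell-like map, controlled topology, exotic $\RR^4$}

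\begin{document}

\begin{abstract}
We determine which continuous semiflows on a closed PL manifold can be followed, with arbitrary accuracy, by combinatorial vector fields in the sense of Forman. In every dimension they are the semiflows whose orbits can be traced by invertible piecewise linear flows. In dimensions at most three this includes all semiflows. In dimensions at least six it includes exactly the semiflows with cell-like time maps, and some semiflows fail this condition. In dimensions four and five there are further obstructions, which come from gauge theory and also apply to Mrozek's multivector fields. In particular, a generic flow on a four-manifold has no accurate combinatorial model.
\end{abstract}

\maketitle

\section{Introduction}

Forman \cite{Fo} replaced a vector field by a matching of the cells of a complex and showed that such matchings have a rich recurrent dynamics. Mrozek \cite{Mr} widened the notion to combinatorial multivector fields and gave them a Conley theory, with the aim of building a finite substitute for topological dynamics. At the end of \cite{Mr} he asked for bridges between the two theories. He regarded the passage from classical to combinatorial dynamics as the more important one, and he expected that flows could be approximated at any resolution. Mrozek and Wanner \cite{MW} later called this the \emph{flow modeling} problem, and the opposite passage \emph{flow reconstruction}.

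Reconstruction for Forman's fields has been carried out with multivalued maps \cite{KMW,BKMW} and with semiflows \cite{MW}. On the modeling side, Gallais \cite{Ga} and Benedetti \cite{Be} treated Morse functions. Boczko, Kalies and Mischaikow \cite{BoKM}, and recently Thorpe and Wanner \cite{TW}, derived combinatorial dynamics from the way in which orbits cross a given cell decomposition. These works do not say how much of topological dynamics is within reach of the combinatorial theory. Conley theory needs no differential equation, and the systems reconstructed in \cite{MW} are neither smooth nor invertible. The natural class in which to ask the question is therefore that of all continuous semiflows.

The aim of this paper is to answer the question on closed PL manifolds. Forman's dynamics is multivalued and its solutions merge, but we show that on a manifold it approximates exactly what invertible PL flows approximate. We then prove that every semiflow has combinatorial models if the dimension is at most three, and that in every higher dimension some semiflow has none. From dimension six on, the only obstruction is the shape of the sets of points which have merged by a given time. In dimensions four and five even flows are obstructed, and in dimension four a generic flow is.

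Our tools come from geometric topology. The passage from a matching to a flow elaborates Whitehead's proof that a collapse does not change a regular neighborhood \cite{RS}. The use of inverse limits to make a system invertible follows Barge and Martin \cite{BM}. The treatment of flows in Section~\ref{sec:flows} applies Quinn's theorems \cite{Q1} chart by chart, as is customary in smoothing theory, and we claim no novelty for this method. It parallels the known results on approximating single homeomorphisms \cite{Mu}, which also fail in dimension four \cite{DS}. Our high-dimensional counterexample rests on \cite{AG} and is close in spirit to the non-collapsible polyhedra of \cite{BCC}.

The paper is organized as follows. Section~\ref{sec:main} states the results and Section~\ref{sec:examples} describes the counterexamples. Section~\ref{sec:preli} collects the theorems we quote. Section~\ref{sec:PL} compares combinatorial vector fields with PL flows. Section~\ref{sec:time} studies time maps of semiflows, and Section~\ref{sec:flows} treats flows. Section~\ref{sec:obstr} verifies the counterexamples and completes the proofs. Section~\ref{sec:conclu} lists what remains open.

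\section{Main results.}\label{sec:main}

Throughout, $M$ is a closed connected PL manifold of dimension $n\geq1$ with a metric $d$. All triangulations are compatible with its PL structure. A \emph{semiflow} is a continuous action $\phi$ of $[0,\infty)$ on $M$. It is a \emph{flow} if its \emph{time maps} $\phi_t$ are homeomorphisms. We write $\Fix\phi$ for the set of stationary points. Semiflows carry the topology of uniform convergence on compact time intervals.

\subsection{Combinatorial models.}
We use the definitions of \cite{Mr}, with integer coefficients. A \emph{multivector} is a set $V$ of simplices of a triangulation which is convex in the face order and has a unique maximal element $V^\star$. It is \emph{regular} if $H_*(\cl V,\cl V\setminus V)=0$, and \emph{critical} otherwise. A \emph{multivector field} is a partition of the triangulation into multivectors. It is a \emph{combinatorial vector field} if no multivector has more than two elements. Its graph has an arrow from each other cell of $V$ to $V^\star$, an arrow from $V^\star$ to each cell of $\cl V\setminus V$, and a loop at $V^\star$ if $V$ is critical. A \emph{forward solution} is an infinite walk in this graph.

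\begin{defn}{\em
A multivector field is an \emph{$\eps$-model} of $\phi$ if for every forward solution $x_0,x_1,\dots$ and every point $z\in x_0$ there are times $0=t_0\leq t_1\leq\dots\leq t_{k+1}=1/\eps$ such that
\[
x_i\subset B(\phi_t(z),\eps)\qquad\text{for } t\in[t_i,t_{i+1}],\ 0\le i\le k .
\]
We call $\phi$ \emph{combinatorial} if for every $\eps>0$ it has an $\eps$-model which is a combinatorial vector field.}
\end{defn}

The condition concerns all solutions. Hence it excludes sideways drift, and it allows critical cells and short cycles only where $\phi$ is almost at rest. The cells of an $\eps$-model have diameter less than $2\eps$.

\subsection{Tracing by PL flows.}
A \emph{flow box} of a local flow is an open embedding $\Sigma\times J\to M$, with $J$ an open interval, which carries translation in $J$ into the flow. A \emph{PL local flow} is a local flow on an open set $U\subset M$ such that every point of $U$ lies in a flow box which is a PL embedding with $\Sigma$ open in $\RR^{n-1}$. The Fr\'echet distance of two arcs is the infimum of their uniform distances over all monotone reparametrizations.

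\begin{defn}{\em
A PL local flow $\psi$ on $U$ \emph{$\eps$-traces} $\phi$ if, for every $x\in M$, some initial arc of the forward $\psi$-orbit of $x$ has Fr\'echet distance less than $\eps$ from $(\phi_t(x))_{0\leq t\leq1/\eps}$. The constant arc is always allowed, and for $x\notin U$ it is the only choice. We call $\phi$ \emph{traceable} if such a $\psi$ exists for every $\eps>0$.}
\end{defn}

By the triangle inequality, the traceable semiflows form a closed set.

\begin{thm}\label{thm:A}
A semiflow is combinatorial if and only if it is traceable. In this case the models may be chosen on subdivisions of any given triangulation. If $n\leq6$, every semiflow which has a multivector $\eps$-model for each $\eps>0$ is combinatorial.
\end{thm}

\subsection{Classification.}
A non-empty compact subset of a manifold is \emph{cell-like} if it contracts to a point in each of its neighborhoods. A proper map is \emph{cell-like} if all its point inverses are.

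\begin{thm}\label{thm:B}
Consider the following properties of a semiflow $\phi$ on $M$:
\begin{itemize}
\item[(i)] $\phi$ is combinatorial,
\item[(ii)] every time map $\phi_t$ is cell-like,
\item[(iii)] $\phi$ is a limit of flows.
\end{itemize}
In every dimension, (i) implies (ii), and (ii) is equivalent to (iii). If $n\neq4,5$, all three are equivalent. If $n\leq3$, every semiflow has all three properties.
\end{thm}

The restrictions on the dimension are sharp on every manifold.

\begin{thm}\label{thm:C}
\begin{itemize}
\item[(i)] If $n\geq5$, then $M$ carries a semiflow whose time-one map is not cell-like.
\item[(ii)] If $n=4$, then the combinatorial flows form a closed, nowhere dense subset of the space of flows on $M$.
\item[(iii)] If $n=5$, then $M$ carries a flow which is not combinatorial.
\end{itemize}
\end{thm}

\begin{cor}
Every semiflow on $M$ is combinatorial if and only if $n\leq3$.
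\end{cor}

By Theorem~\ref{thm:A}, the counterexamples in dimensions four, five and six have no accurate multivector models either.

\section{Examples.}\label{sec:examples}

We describe the systems behind Theorem~\ref{thm:C}. Their properties are verified in Section~\ref{sec:obstr}. Each construction takes place in a ball of $M$.

\subsection{Sliding along a wild arc.}\label{ex:arc}
Let $n\geq5$. Take a compact contractible $n$-manifold in $\RR^n$ whose boundary $P$ is not simply connected. An example is the closed complement in $S^n$ of a regular neighborhood of an acyclic $2$-complex with non-trivial fundamental group. By a theorem of Ancel and Guilbault \cite{AG}, every compact contractible manifold of dimension at least five is the mapping cylinder of a map $f$ from its boundary to $[0,1]$. After adding an outer collar we obtain an open set
\[
\big(P\times(0,3)\big)\cup[0,1]\subset M
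\]
in which $(p,u)$ tends to the point $f(p)$ of the arc $[0,1]$ as $u\to0$.

Let $(p,u)$ move according to $\dot u=-\min(1,3-u)$ until it reaches the arc. From then on let it slide along the arc with unit speed, and let it stop at the endpoint $0$. All other points of $M$ are stationary. This defines a continuous semiflow.

\subsection{Draining an exotic $\RR^4$.}\label{ex:exotic}
There is an open set $R\subset\RR^4$ which is homeomorphic but not diffeomorphic to $\RR^4$ \cite{DF}. It is not PL homeomorphic to $\RR^4$ either, because smoothings of PL $4$-manifolds are unique. An increasing union of PL balls, each in the interior of the next, is PL homeomorphic to $\RR^4$. Hence some compact set $Y\subset R$ lies in no PL ball contained in $R$.

Embed $R$ piecewise linearly in a $4$-manifold $M$. We say that a flow \emph{drains} $R$ if it has a flow box $\Sigma\times J$ with a compact subset $C\times[a,b]$ such that
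\[
Y\subset C\times[a,b]\subset R,\qquad C\times\{b\}\subset\inte B
\]
for some PL ball $B\subset R$. We will see that such flows are dense, when the embedding of $R$ is allowed to vary.

\subsection{A spiral at the end of the $E_8$-manifold.}\label{ex:spiral}
Let $E$ be the closed simply connected topological $4$-manifold with intersection form $E_8$, and let $E_0$ be $E$ minus a point. Write $E_0$ as the union of a compact part and an end $S^3\times[0,\infty)$. Let $\rho:E_0\to[0,\infty)$ be the last coordinate on the end and zero elsewhere. By Freedman's classification \cite{FQ}, $E\#(-E)$ is homeomorphic to $\#^8(S^2\times S^2)$, which is a hypersurface in $\RR^5$. Therefore $E_0\times\RR$ is homeomorphic to an open subset of any $5$-manifold $M$.

Choose a smooth, compactly supported vector field on the half-plane $\{(\rho,t):\rho\geq0\}$ with the following properties. For $\rho\leq1$ it is vertical and independent of $\rho$. On the rectangle $[0,10]\times[-1,1]$ it equals $\partial_t$. For $3/2\leq\rho\leq9/2$ the orbit of $(\rho,1)$ passes around the right end of the rectangle and first returns to it at $(\rho+3,-1)$. This field induces a compactly supported flow on $E_0\times\RR$ which keeps the $S^3$-coordinate fixed. We extend it to $M$ by the identity.

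\section{Preliminaries}\label{sec:preli}

For PL topology we refer to \cite{RS}. We write $A^\gamma$ for the closed $\gamma$-neighborhood of a set $A$. When a construction depends on an index $j\to\infty$, our assertions are meant for all large $j$, and $o(1)$ denotes a bound which tends to zero uniformly. The index is usually omitted.

\subsection{Cell-like maps.}
\begin{thm}\label{thm:CE}
\begin{itemize}
\item[(i)] A proper map between manifolds is cell-like if and only if it is a homotopy equivalence over every open set. In particular, compositions of cell-like maps are cell-like \cite{La}.
\item[(ii)] A map $M\to M$ is cell-like if and only if it is a uniform limit of homeomorphisms. See \cite{La} for $n\le2$, \cite{Ar} together with the Poincar\'e conjecture for $n=3$, \cite{Q3} for $n=4$, and \cite{Si} for $n\geq5$.
\item[(iii)] If $f:M\to M$ is a uniform limit of homeomorphisms, then so is the projection $\varprojlim(M,f)\to M$ \cite{Br,An}.
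\item[(iv)] If every point inverse of a surjection between closed $3$-manifolds has arbitrarily small $\ZZ_2$-acyclic neighborhoods, then all but finitely many point inverses are cell-like \cite{Wr}.
\end{itemize}
\end{thm}

\subsection{Flow boxes.}\label{sec:boxes}
We recall a construction of Whitney \cite{Wh}. Let $y\notin\Fix\phi$. Choose $T$ with $\phi_T(y)\neq y$ and a continuous function $g$ with $g(\phi_T(y))-g(y)=2$. The function
\[
\theta(x):=\int_0^Tg(\phi_s(x))\,ds
\]
has derivative $g(\phi_T(x))-g(x)$ along orbits, and this exceeds $1$ near $y$.

If $\phi$ is a flow, a small piece $\Sigma$ of the level set of $\theta$ through $y$ is the base of a flow box. The inequality survives small perturbations of $\phi$. Hence a fixed neighborhood of $y$ lies in a flow box of every flow close to $\phi$. The space $\Sigma$ is a retract of an open subset of $M$, so it is locally compact and locally contractible. It is a manifold if $n\leq3$, but not in general \cite{CO}. We identify a flow box with its image and denote its projections by $p:\Sigma\times J\to\Sigma$ and $t:\Sigma\times J\to J$.

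\subsection{Controlled topology.}
Let $\Sigma$ be a locally compact, locally contractible metric space. The next two theorems are due to Quinn. The first is the End Theorem of \cite{Q1}.

\begin{thm}\label{thm:end}
Let $W$ be a PL manifold of dimension at least six and let $e:W\to\Sigma$ be proper on $\partial W$. If the end of $e$ is onto, tame and $1$-LC, then one can add boundary to $W$ so that $e$ extends to a proper map on the resulting PL manifold.
\end{thm}

Let $(W;N,N')$ be a cobordism with a map $p:W\to\Sigma$ which is proper over a compact set $C$. It is a \emph{$\delta$-thin $h$-cobordism over $C$} if two conditions hold. First, $p^{-1}(C)$ deforms in $W$ into $N$ keeping $N$ fixed, and likewise into $N'$, along tracks of $p$-diameter less than $\delta$. Second, for every pair of finite $2$-complexes $(Z,Z_0)$, every map $Z\to C$ with a given lift to $W$ on $Z_0$ has a lift on $Z$, up to an error $\delta$, which extends the given one.

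A \emph{$\delta$-product structure over $C$} is an open embedding $F:A\times[0,1]\to W$, with $A$ open in $N$, such that $F(x,0)=x$, $F(A\times\{1\})\subset N'$, the image contains $p^{-1}(C)$, and the tracks have $p$-diameter less than $\delta$. We use the thin $h$-cobordism theorem in its relative form (\cite[\S2]{Q1}; for dimension five see \cite[\S2.1]{Q3} and \cite[\S7.2]{FQ}).

\begin{thm}\label{thm:thin}
Let $C^+\supset D^+$ be compact neighborhoods of compact sets $C\supset D$ in $\Sigma$, where $D$ and $D^+$ may be empty. For every $n\geq6$ and $\eps>0$ there is a $\delta>0$ with the following property. Every $n$-dimensional PL $\delta$-thin $h$-cobordism over $C^+$ with a PL $\delta$-product structure over $D^+$ has a PL $\eps$-product structure over $C$ which agrees with the given one over $D$. For $n=5$ the same holds in the topological category.
\end{thm}

\subsection{Low dimensions.}
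\begin{thm}[\cite{Mo,Ha}]\label{thm:moise}
On a manifold of dimension at most three, a PL structure given near a closed set extends from a smaller neighborhood of that set to the whole manifold. If two PL structures agree near a closed set, the identity is isotopic, relative to that set, to a PL homeomorphism between them. The isotopy may be taken smaller than any given positive continuous function.
\end{thm}

The following is a special case of Taubes' theorem on end-periodic manifolds \cite[Theorem 1.4]{Ta}; see also \cite[\S9.4]{GS}.

\begin{thm}\label{thm:taubes}
The manifold $E_0$ has no smooth structure in which a neighborhood of its end is diffeomorphic to a neighborhood of an end of the infinite cyclic cover of a smooth manifold homeomorphic to $S^3\times S^1$.
\end{thm}

\section{Combinatorial vector fields and PL flows}\label{sec:PL}

In this section we prove Theorem~\ref{thm:A}.

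\subsection{From a matching to a flow.}
Let $\cV$ be a combinatorial vector field on a triangulation $K$. The \emph{handle} $H_\sigma$ of a cell $\sigma$ is the star of its barycenter in the second barycentric subdivision. The handles are $n$-balls which cover $M$. The cells whose handles contain a given point form a chain.

For distinct comparable cells we write $\sigma'\prec\sigma$ if $\sigma'$ is a face of $\sigma$, except that we reverse this relation when the two cells form a vector of $\cV$. The cells of a vector are consecutive in any chain containing both, so $\prec$ is a linear order on every chain. If $\sigma'\prec\sigma$, then the graph of $\cV$ contains a walk of length one or two from $\sigma$ to $\sigma'$.

\begin{lem}\label{lem:handles}
On the complement $U$ of the handles of critical cells there is a PL local flow with the following property. Every forward orbit runs through handles $H_{\sigma_0},H_{\sigma_1},\dots$ with $\sigma_{i+1}\prec\sigma_i$. Either this sequence is infinite, or the orbit ends by converging to a point of its last handle, which belongs to a critical cell.
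\end{lem}

\proof
The \emph{exit face} of $H_\sigma$ is the union of the sets $H_\sigma\cap H_{\sigma'}$ with $\sigma'\prec\sigma$. The \emph{entrance face} is the union of those with $\sigma\prec\sigma'$. The two faces cover $\partial H_\sigma$ and meet in their common boundary. The exit face is a derived neighborhood in $\partial H_\sigma$ of a copy of the order complex of $\{\sigma':\sigma'\prec\sigma\}$.

Let $\{\sigma,\tau\}$ be a vector, with $\sigma$ a facet of $\tau$. For $\tau$ this order complex is the boundary of $\tau$ minus the interior of $\sigma$. For $\sigma$ it is a cone with apex $\tau$. Both are collapsible. Hence the exit face of a non-critical handle is an $(n-1)$-ball, and so is its entrance face \cite[Chapter 3]{RS}.

Let $g$ be the minimum of the barycentric coordinates on the simplex $\Delta^{n-1}$. Identify each non-critical handle piecewise linearly with
\[
\{(y,u):y\in\Delta^{n-1},\ 0\leq u\leq g(y)\},
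\]
so that the bottom is the entrance face and the top is the exit face. Inside the handle let $u$ grow with unit speed.

To find a flow box at $x\in U$, let $H_1,\dots,H_m$ be the handles containing $x$, in decreasing order. For $m=1$ there is nothing to prove. Otherwise put
\[
F_i:=(H_1\cup\dots\cup H_i)\cap(H_{i+1}\cup\dots\cup H_m),\qquad 1\le i<m .
\]
Near $x$, the set $F_1$ is the exit face of $H_1$ and $F_{m-1}$ is the entrance face of $H_m$, and $x$ is interior to both faces. The set $F_i$ arises from $F_{i-1}$ by replacing the entrance face of $H_i$ with its exit face. Thus the tracks in $H_i$, extended by the identity, define a PL homeomorphism $F_{i-1}\to F_i$ near $x$. Its transit time is PL and vanishes off $H_i$. Concatenating the tracks gives a PL flow box with base a neighborhood of $x$ in $F_1$.

A track of positive length in $H_\sigma$ ends in the interior of the exit face. All other handles containing this endpoint belong to cells $\sigma'\prec\sigma$. This gives the description of the orbits.
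\qed

\begin{prop}\label{prop:comb-trace}
Every combinatorial semiflow is traceable.
\end{prop}

\proof
Fix $\eps>0$, take a $\delta$-model with $\delta$ small, and let $\psi$ be the local flow of Lemma~\ref{lem:handles}. Every handle lies within $2\delta$ of its cell. The cells $\sigma_i$ met by the orbit of a point $x$ can be completed to a forward solution by inserting the missing heads of vectors and, if the sequence is finite, by repeating its last cell. For $x\notin U$ we take a stationary solution.

This solution follows $\phi_t(z)$ for a point $z$ within $2\delta$ of $x$. Hence an initial arc of the $\psi$-orbit of $x$ has Fr\'echet distance $O(\delta)$ from $(\phi_t(z))_{0\le t\le1/\eps}$. By uniform continuity of $\phi$, the flow $\psi$ $\eps$-traces $\phi$ when $\delta$ is small.
\qed

\subsection{From a flow to a matching.}
\begin{prop}\label{prop:trace-comb}
A traceable semiflow has, for every $\eps>0$, an $\eps$-model which is a combinatorial vector field on a subdivision of any given triangulation.
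\end{prop}

\proof
Put $T:=1/\eps$. Choose $\delta<\eps/20$ so that $d(z,z')\le5\delta$ implies $d(\phi_t(z),\phi_t(z'))<\eps/4$ for $t\leq T$. Let $\psi$, defined on $U$, $\delta$-trace $\phi$. The set $X$ of points which move by at least $\delta$ at some time $t\leq1/\delta$ is compact and lies in $U$.

\emph{Cross-sections.} Take a compact neighborhood $X'\subset U$ of $X$. Choose $\tau>0$ so that on $X'$ the flow $\psi$ is defined for times in $[-2\tau,2\tau]$, has no periods up to $\tau$, and has arcs of duration $\tau$ of diameter less than $\delta/2$.

There is a finite union $S\subset X'$ of PL $(n-1)$-balls, each in a level of a PL flow box, which meets both $\psi_{[-\tau/2,0]}(x)$ and $\psi_{(0,\tau/2]}(x)$ for every $x\in X$. The balls may be taken disjoint. Indeed, a short orbit segment meets the balls already chosen in a finite set, so the next ball can be cut into small balls which are slid along the flow to distinct free levels. The first return time $r$ to $S$ then has a positive lower bound $r_0$.

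\emph{Prisms.} The set $\{(y,u)\in S\times[0,\tau]:\psi_u(y)\in S\}$ is a compact polyhedron whose projection to $S$ has finite fibers. Make this projection simplicial. Then, on each open simplex $\sigma^\circ$ of $S$, either there is no return up to time $\tau$, or $r$ is an affine function $r_\sigma$ with values in $[r_0,\tau]$. This persists under subdivision of $S$. In the second case put
\begin{align*}
P_\sigma&:=\{\psi_u(y):y\in\sigma^\circ,\ 0\leq u<r_\sigma(y)\},\\
\bar P_\sigma&:=\{\psi_u(y):y\in\sigma,\ 0\leq u\leq r_\sigma(y)\}.
\end{align*}
The sets $P_\sigma$ are disjoint, because a point determines its last visit to $S$, and they cover $X$. If the mesh of $S$ is small, each $\bar P_\sigma$ is a PL embedded prism of diameter less than $\delta$. The set $\bar P_\sigma\setminus P_\sigma$ consists of its top and its sides, and the staircase triangulation of the prism collapses onto this set.

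Subdivide the given triangulation of $M$, with mesh less than $\delta$, so that it induces a linear subdivision of every staircase triangulation. If a simplicial complex collapses onto a subcomplex, then so does the barycentric subdivision of any of its linear subdivisions \cite{AB}. Hence, after one barycentric subdivision, each $\bar P_\sigma$ collapses simplicially onto $\bar P_\sigma\setminus P_\sigma$. Let $\cV$ consist of the pairs removed in these collapses, and let all other cells be critical. The open critical cells are disjoint from $X$.

\emph{Solutions.} Let a forward solution visit $P_{\sigma_0},P_{\sigma_1},\dots$ in this order. Each visit is finite, since a collapse has no cycles. Between visits the solution only stays at critical cells or passes to their faces. Thus the first cell in $P_{\sigma_{l+1}}$ lies in $\bar P_{\sigma_l}\setminus P_{\sigma_l}$.

A point of this open cell has the form $\psi_u(y)$ with $y\in\sigma_l$, and its last visit to $S$ is not earlier than $y$. Hence $\sigma_{l+1}^\circ$ meets $\psi_{w_l}(\sigma_l)$ for some $w_l\in\{0\}\cup[r_0,\tau]$. If $w_l=0$, then $\sigma_{l+1}$ is a proper face of $\sigma_l$. Therefore at most $n-1$ consecutive $w_l$ vanish. Put $s_l:=w_0+\dots+w_{l-1}$.

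Take $y_0\in\sigma_0$ and an arc $\psi_{[0,u_0]}(y_0)$ at Fr\'echet distance less than $\delta$ from $(\phi_t(y_0))_{t\leq T}$. Since $S$ is compact, these arcs can be chosen with bounded durations and inside a fixed compact subset of $U$. The number of indices $l$ with $s_l\leq u_0$ is then bounded independently of the mesh of $S$. We choose this mesh so small that $\psi_s(y_0)$ lies within $\delta$ of $\bar P_{\sigma_l}$ whenever $s\in[s_l,s_{l+1}]$ and $s\leq u_0$. The Fr\'echet matching now supplies times $t_i$ such that the cells of the solution lie within $3\delta$ of $\phi_t(y_0)$ on the corresponding intervals.

It may happen that the visits end before time $T$ is reached. Then the solution stops at a critical cell. This cell contains a point outside $X$, which moves by less than $\delta$ up to time $T$. By the choice of $\delta$, the rest of the orbit of $y_0$ stays within $\eps/4+2\delta$ of every point of the cell. A solution which visits no prism is treated in the same way. Finally, each $z\in x_0$ is within $2\delta$ of $y_0$, so replacing $y_0$ with $z$ costs another $\eps/4$. Thus $\cV$ is an $\eps$-model.
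\qed

\subsection{Multivectors.}
\begin{prop}\label{prop:multi}
If $n\leq6$, every $\eps$-model has a refinement which is a combinatorial vector field and a $3\eps$-model.
\end{prop}

\proof
Let $V$ be a regular multivector. The complements in $V^\star$ of the vertex sets of the cells of $V$ form a simplicial complex $\Gamma$, including the empty face, with at most seven vertices. Up to signs and grading, the chain complex of $V$ is the augmented cochain complex of $\Gamma$. Hence $\Gamma$ is acyclic. An acyclic complex with at most seven vertices is collapsible \cite{BD}. A collapse of $\Gamma$, with the last vertex matched to the empty face, partitions $V$ into vectors without cycles.

Do this for all regular multivectors, and split the critical ones into singletons. Every forward solution of the resulting field $\cW$ leaves each regular multivector after finitely many steps. So it passes through the same sequence of multivectors as some solution of the original field with the same initial cell. Multivectors have diameter less than $2\eps$, and the claim follows.
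\qed

Propositions~\ref{prop:comb-trace}, \ref{prop:trace-comb} and~\ref{prop:multi} prove Theorem~\ref{thm:A}.

\section{Time maps of semiflows}\label{sec:time}

\subsection{Acyclicity.}
Homology cannot distinguish the time maps of a semiflow on a manifold from homeomorphisms.

\begin{prop}\label{prop:acyclic}
For every semiflow $\phi$, every $t>0$ and every open $U\subset M$, the map $\phi_t:\phi_t^{-1}(U)\to U$ is an isomorphism in integral homology.
\end{prop}

\proof
The set
\[
W:=\{(x,s)\in M\times[0,t]:\phi_{t-s}(x)\in U\}
\]
is a manifold whose boundary consists of $W_0=\phi_t^{-1}(U)\times\{0\}$ and $W_1=U\times\{t\}$. The paths $u\mapsto(\phi_u(x),s+u)$, $0\leq u\leq t-s$, deform $W$ onto $W_1$. This deformation is proper, because it preserves the proper map $(x,s)\mapsto\phi_{t-s}(x)$ to $U$. Hence the compactly supported cohomology of $(W,W_1)$ with coefficients in the orientation system vanishes. Lefschetz duality gives $H_*(W,W_0)=0$. The composition $W_0\to W\to W_1$ is $\phi_t$.
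\qed

\begin{prop}\label{prop:low}
If $n\leq3$, every time map of every semiflow is cell-like.
\end{prop}

\proof
The preimage of an open ball $B$ is acyclic. It suffices to show that it is contractible for all small balls around each point $y$. This is clear for $n\leq2$.

Let $n=3$. By Theorem~\ref{thm:CE}(iv), $\phi_t$ is cell-like over $B\setminus\{y\}$ when $B$ is small. So $\phi_t^{-1}(B\setminus\{y\})$ is simply connected. By van Kampen's theorem, $\pi_1(\phi_t^{-1}(B))$ is a free factor of $\pi_1(M)$. It is killed by $\phi_t$, which is homotopic to the identity. Hence it is trivial, and $\phi_t^{-1}(B)$ is contractible.
\qed

\subsection{Limits of flows.}
\begin{prop}\label{prop:limit}
A semiflow is a limit of flows if and only if all its time maps are cell-like.
\end{prop}

\proof
Necessity follows from Theorem~\ref{thm:CE}(ii). For the converse let $\hat M:=\varprojlim(M,\phi_1)$, with projection $\pi:\hat M\to M$. The semiflow acts on $\hat M$ coordinatewise. Its time-one map is the shift, which is a homeomorphism, so this action is a flow $\hat\phi$. It satisfies $\pi\hat\phi_t=\phi_t\pi$.

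By Theorem~\ref{thm:CE}(ii) and (iii) there are homeomorphisms $h:\hat M\to M$ arbitrarily close to $\pi$. For $x=h(\hat x)$ we have
\[
d\big(h\hat\phi_th^{-1}(x),\phi_t(x)\big)\leq d\big(h\hat\phi_t(\hat x),\pi\hat\phi_t(\hat x)\big)+d\big(\phi_t\pi(\hat x),\phi_th(\hat x)\big).
\]
Both terms tend to zero as $h\to\pi$, uniformly on compact time intervals.
\qed

\subsection{A necessary condition.}
Tracing ignores the time parametrization. Nevertheless it restricts the time maps.

\begin{prop}\label{prop:necessary}
All time maps of a traceable semiflow are cell-like.
\end{prop}

\proof
Time maps are homotopic to the identity, hence onto. If $y\in\Fix\phi$, the semiflow contracts $\phi_t^{-1}(y)$ within itself. It remains to prove the following claim: each $y_0\notin\Fix\phi$ has a neighborhood over which $\phi_t$ is cell-like for all $t\le\tau$, for some $\tau>0$. Indeed, let $\bar B$ be a closed ball disjoint from $\Fix\phi$. The compact set $\bigcup_{s\leq t}\phi_s^{-1}(\bar B)$ is also disjoint from $\Fix\phi$. By the claim, $\phi_t=(\phi_{t/N})^N$ is a composition of cell-like maps over $\inte\bar B$ for large $N$.

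To prove the claim, take Whitney's function $\theta$ and open neighborhoods $O$ and $O^+\supset\cl O$ of $y_0$ such that $\theta$ grows at a rate greater than $1$ in $O^+$. Choose $\tau>0$ and an open neighborhood $B_0$ of $y_0$ so that every orbit segment of duration at most $4\tau$ which meets $B_0$ lies in $O$. Fix $0<t\leq\tau$, a point $y\in B_0$, and open balls $B''\Subset B'\Subset B\Subset B_0$ around $y$. We show that $Z:=\phi_t^{-1}(\cl B'')$ contracts in $\phi_t^{-1}(B)$. Since $B$ is arbitrary, this makes $\phi_t^{-1}(y)$ cell-like.

Let $\psi$ $o(1)$-trace $\phi$. Orbits of $\phi$ leave $O^+$ in bounded time. Hence no $\psi$-orbit stays in $\cl O$ for all positive or for all negative times. Moreover, every $\psi$-arc in $\cl O$, say from $x$ to $z$, is within Fr\'echet distance $o(1)$ of a segment $\phi_{[0,s]}(x)\subset O^+$. Call the arc \emph{admissible} if it lies in $O$ and one of the points $\phi_t(x)$, $z$ lies in $B'$. For such an arc put
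\[
G:=\theta(\phi_t(x))-\theta(z)=\theta(\phi_t(x))-\theta(\phi_s(x))+o(1).
\]
The segment $\phi_{[0,\max(s,t)]}(x)$ lies in $O^+$. So, up to $o(1)$, the number $G$ has the sign of $t-s$ and modulus at least $|t-s|$. For a small fixed $\eta>0$ we obtain three facts.
\begin{itemize}
\item[(a)] If $|G|<3\eta$, then $d(\phi_t(x),z)$ is smaller than the gaps between $B''$, $B'$ and $B$.
\item[(b)] If we fix $x\in Z$ and prolong the arc forward, or fix $z\in B'$ and prolong it backward, then $G$ increases by at most $o(1)$.
\item[(c)] Each $x\in Z$ is the initial point, and each $z\in B'$ is the endpoint, of an admissible arc with $|G|<\eta$.
\end{itemize}
For (b), use that $\theta$ increases along the segment $\phi_{[0,s]}(x)$ and, when $z\in B'$, along $\phi_{[0,s+t]}(x)$. The first part of (c) is the definition of tracing. For the second part, the constant arc at $z$ has $G\geq t$. When the backward orbit of $z$ reaches $\partial O$ we have $s>4\tau$, so $G<0$. Hence $G$ vanishes in between.

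By (b), (c) and a partition of unity, we can choose the durations of such arcs continuously at the price of relaxing the bound to $|G|<2\eta$. By (a) we obtain continuous maps
\[
\alpha:Z\to B',\qquad \beta:B'\to\phi_t^{-1}(B),
\]
which move points forward and backward along $\psi$, respectively. For $x\in Z$, both $x$ and $\beta\alpha(x)$ are initial points of admissible arcs ending at $\alpha(x)$. Interpolate linearly between the durations of these two arcs. By (b) the intermediate arcs have $|G|<3\eta$, so by (a) their initial points lie in $\phi_t^{-1}(B)$. Thus the inclusion $Z\to\phi_t^{-1}(B)$ is homotopic to $\beta\alpha$, which factors through the ball $B'$.
\qed

\section{Tracing flows}\label{sec:flows}

In this section $\phi$ is a flow and $\Sigma\times J$ is one of its flow boxes.

\subsection{Sections.}
Let $C\subset\Sigma$ be compact. A \emph{$\delta$-section over $C$} is a locally flat hypersurface $N$, closed in $O\times J$ for some open $O\supset C$, with the following properties. The function $t|_N$ takes values in a compact subinterval of $J$. The hypersurface divides $O\times J$ into a lower and an upper part with common boundary $N$. Finally, there is a map $r:C\times J\to N$ which fixes the points of $N$ and changes $p$ by less than $\delta$. In a sequence of sections the set $O$ is kept fixed.

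\begin{lem}\label{lem:cob}
Let $N$, $N'$ be $o(1)$-sections over a compact neighborhood $C^+$ of $C$, with $t<c$ on $N$ and $t>c$ on $N'$. Then the region $W$ between them is an $o(1)$-thin $h$-cobordism over $C$.
\end{lem}

\proof
Define $R:C^+\times J\to W$ to be $r$ below $N$, the identity on $W$, and $r'$ above $N'$. It changes $p$ by $o(1)$. Since $\Sigma$ is a Euclidean neighborhood retract, nearby points of $C^+$ are joined by small paths which depend continuously on the endpoints and are constant when the endpoints coincide. Use these paths in $\Sigma$, and segments in $J$, to join $z\in W$ to $r(z)$. Composing with $R$ gives the required deformation into $N$. The same works for $N'$.

For the lifting property, extend the $t$-coordinate of the given lift over the whole $2$-complex, and apply $R$.
\qed

Let $X=C^+\times[a,b]$ be a compact part of the flow box, and let $\psi^j$ be PL local flows defined near $X$. We say that they \emph{cross} $X$ if no half-orbit of $\psi^j$ stays in $X$ and, along each $\psi^j$-arc in $X$, the function $p$ varies by $o(1)$ and $t$ drops by at most $o(1)$. This holds if $\psi^j$ $o(1)$-traces $\phi$. It also holds if $\psi^j\to\phi$ locally uniformly near $X$.

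\begin{lem}\label{lem:section}
Let $\psi^j$ cross $X$. Let $C\subset\inte C^+$ be compact and $[c-\eta,c+\eta]\subset[a',b']\subset(a,b)$. Then there are PL $o(1)$-sections $N$ over $C$, contained in $\{|t-c|<\eta\}$, which are bases of PL flow boxes of $\psi^j$. Each maximal $\psi^j$-arc in $X$ through a point of $C\times[a',b']$ meets $N$ exactly once.
\end{lem}

\proof
The maximal arc in $X$ through a point $z$ of a small fixed neighborhood of $C\times[a',b']$ runs from $t=a$ to $t=b$. Choose a continuous $\lambda:J\to[0,1]$ which is $0$ below $c-\eta/4$ and $1$ above $c+\eta/4$. Integrating over this arc, put
\[
s(z):=\int_{u<0}\lambda\big(t(\psi_u(z))\big)\,du-\int_{u>0}\Big(1-\lambda\big(t(\psi_u(z))\big)\Big)\,du .
\]
The integrands vanish near the ends of the arc, so $s$ is continuous. Moreover, $s(\psi_u(z))=s(z)+u$. The function $s$ is negative for $t\leq c-\eta/2$ and positive for $t\geq c+\eta/2$.

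The space of these arcs is a PL manifold, with charts given by the PL flow boxes. In each flow box, $s$ is the time coordinate plus a continuous function of the base point. By relative PL approximation, chart by chart, we add to $s$ a small function of the arc so that $s$ becomes PL. Let $N:=\{s=0\}$. To define $r(z)$, first move $t(z)$ to the nearest point of $[c-\eta,c+\eta]$, and then follow $\psi$ to $N$.
\qed

\begin{lem}\label{lem:exist}
If $n\geq6$, then for every compact $C\subset\Sigma$, every $\delta>0$ and all $c<c'$ in $J$ there is a PL $\delta$-section over $C$ contained in $\{c<t<c'\}$.
\end{lem}

\proof
Let $g$ be a PL function close to $t$, let $c''$ be a generic value near the middle of $(c,c')$, and put $W:=\{g\geq c'',\ t<c'\}$. Then $p$ is proper on $\partial W$. The end of $p|_W$ has a basis of neighborhoods of the form $\{c'-\epsilon(y)<t<c'\}$, with $\epsilon$ positive and continuous. Pushing in the $t$-direction shows that the end is tame. It is onto, and it is $1$-LC because $\Sigma$ is locally contractible.

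By Theorem~\ref{thm:end} we can add a boundary $N_\infty$ to $W$, over which $p$ extends. Take a closed collar $N_\infty\times[0,1]$ whose lines over $C$ have $p$-diameter less than $\delta$. Choose $c_1<c'$ so that $C\times[c_1,c')$ lies in the collar. For small $u>0$, the part of $N:=N_\infty\times\{u\}$ over $C$ lies in $\{c_1\leq t\leq c_2\}$ for some $c_2<c'$. Define $r$ by moving $t$ to the nearest point of $[c_1,c_2]$ and then following the collar lines to $N$.
\qed

\subsection{Slabs.}\label{sec:slabs}
We will enlarge, one flow box at a time, the region on which a PL structure is available. The following notation serves in all dimensions.

Let $A\subset U$ with $A$ compact and $U$ open, and let $C\times[a,b]$ be a compact part of a flow box. Fix an open set $U_0\supset A$ with $\cl U_0\subset U$, a compact neighborhood $C'$ of $C$, and an open interval $J'\supset[a,b]$ with closure in $J$. Put $Q:=\inte C'\times J'$.

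Choose closely spaced levels $c_0<\dots<c_m$ in $J$, and then a small $\eta>0$, so that $J'\subset[c_0+\eta,c_m-\eta]$. Let
\[
D_k:=\{y\in C':(y,t)\in\cl U_0\text{ for some }t\in[c_{k-1}-\eta,c_k+\eta]\}
\]
for $1\le k\le m$. Put $D_0=D_{m+1}=\emptyset$ and $E_k:=D_k\cup D_{k+1}$. If the spacing, $\eta$ and $\gamma>0$ are small, then $(C')^{6\gamma}$ is compact and
\begin{equation}\label{eq:slab}
D_k^{6\gamma}\times[c_{k-1}-2\eta,c_k+2\eta]\subset U .
\end{equation}

\subsection{High dimensions.}
\begin{prop}\label{prop:high}
If $n\geq6$, then every compact set $A\subset M\setminus\Fix\phi$ has an open neighborhood on which $\phi$ is a locally uniform limit of PL local flows.
\end{prop}

\proof
The set $A$ is covered by finitely many compact parts of flow boxes. So assume that PL local flows $\psi^j$ on $U$ converge to $\phi$, and use the notation of Section~\ref{sec:slabs}. Fix $\eps>0$, and take the spacing of the levels and $m\eta$ less than $\eps$.

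We construct, for large $j$, a PL local flow on $Q$ which agrees with $\psi^j$ on $Q\cap U_0$. Along each of its arcs $p$ will vary by $o(1)$, and the increment of $t$ will differ from the duration by at most $10\eps$. Gluing it to $\psi^j|_{U_0}$ and passing to a diagonal sequence then proves the assertion on $U_0\cup Q$.

\emph{Step 1: sections.} Fix $k$. By \eqref{eq:slab} and Lemma~\ref{lem:section} there is a section $L$ of $\psi^j$ over $E_k^{5\gamma}$, contained in $\{|t-c_k|<\eta/3\}$. By Lemma~\ref{lem:exist} there is a PL $o(1)$-section $Z$ over $(C')^{6\gamma}$, contained in $\{c_k+\eta/2<t<c_k+\eta\}$. By Lemma~\ref{lem:cob} and Theorem~\ref{thm:thin}, the region between them has a PL $o(1)$-product structure $F:L'\times[0,1]\to M$ over $E_k^{4\gamma}$, with $L'$ open in $L$.

Choose a PL function $\lambda:L'\to[0,1]$ which is $0$ over $E_k^{3\gamma}$ and $1$ outside a compact set. In $Z$, replace $F(L'\times\{1\})$ with $\{F(x,\lambda(x)):x\in L'\}$, and call the result $N_k$. It is the image of $Z$ under a homeomorphism which slides points along the tracks of $F$, prolonged slightly by collars. This homeomorphism changes $p$ by $o(1)$. Hence $N_k$ is a PL $o(1)$-section over $(C')^{5\gamma}$. It lies in $\{|t-c_k|<\eta\}$ and coincides with $L$ over $E_k^{2\gamma}$.

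\emph{Step 2: filling the slabs.} Let $W_k$ be the region between $N_{k-1}$ and $N_k$. Over $D_k^{\gamma}$ it is filled by $\psi^j$-arcs from $N_{k-1}$ to $N_k$. Their duration $T$ is a PL function with $|T-(c_k-c_{k-1})|\leq\eta$. Extend $T$ to a PL function on $N_{k-1}$ with the same bound. Identify
\[
\{(x,u):x\in N_{k-1},\ 0\leq u\leq T(x)\}
\]
with $N_{k-1}\times[0,1]$ by a PL homeomorphism which preserves $x$. The arcs now form a PL $o(1)$-product structure over $D_k^\gamma$. By Lemma~\ref{lem:cob} and Theorem~\ref{thm:thin} there is a PL $o(1)$-product structure over $C'$ which agrees with it over $D_k^{\gamma/2}$. Let $u$ be the time along its tracks.

Concatenating the tracks in $W_1,\dots,W_m$ gives a PL local flow on $Q$. A point of $Q\cap U_0$ in $W_k$ lies over $D_k$, so this flow agrees with $\psi^j$ on $Q\cap U_0$. An arc crosses at most $m$ slabs, and in each of them $p$ varies by $o(1)$. The complete crossings contribute an error of at most $m\eta$ to the duration, measured against the levels $c_k$. The two ends of the arc lie in slabs whose thickness and crossing time are at most $\eps+2\eta$. This gives the stated bounds.
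\qed

\subsection{Low dimensions.}
\begin{prop}\label{prop:lowflows}
If $n\leq3$ and $A\subset M\setminus\Fix\phi$ is compact, then $\phi$ is a limit of flows which are PL local flows near $A$.
\end{prop}

\proof
Call a PL structure on an open set \emph{invariant} for a flow $\chi$ if $\chi$ is a PL local flow with respect to it. The structure need not be that of $M$. It suffices to approximate $\phi$ by flows $\chi$ which have an invariant PL structure on a neighborhood $U$ of $A$. Indeed, Theorem~\ref{thm:moise} then gives a small homeomorphism $h$ of $U$ which is PL from this structure to that of $M$ and extends by the identity to $M$. The flow $h\chi h^{-1}$ is as required.

By Section~\ref{sec:boxes}, $A$ is covered by finitely many compact sets, each of which lies in a flow box of every flow close to $\phi$. So we may argue by induction. Let $\chi$ have an invariant PL structure on $U$, and use the notation of Section~\ref{sec:slabs} for a flow box of $\chi$. We perturb $\chi$ by an arbitrarily small amount so that it has an invariant PL structure on $U_0\cup Q$.

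By \eqref{eq:slab}, the interior of $E_k^{6\gamma}$ inherits a PL structure as a local orbit space. As in Lemma~\ref{lem:section}, there is a continuous $g_k:\Sigma\to J$ with $|g_k-c_k|<\eta$ whose graph over $E_k^{5\gamma}$ is a PL section. Since $\Sigma$ is a manifold of dimension at most two, the structure near $E_k^{4\gamma}$ extends to a PL structure $\mathcal S_k$ on $\Sigma$. Near $D_k^{3\gamma}$ the structures $\mathcal S_{k-1}$ and $\mathcal S_k$ agree and $g_k-g_{k-1}$ is PL.

Apply Theorem~\ref{thm:moise} on $\inte C'$. We get a small isotopy $f_s$ of $\Sigma$, fixed on $D_k^{3\gamma}$ and outside $\inte C'$, such that $f_0$ is the identity and $f_1$ is PL from $\mathcal S_{k-1}$ to $\mathcal S_k$ on $\inte C'$. Choose also a continuous function $T$ close to $g_k-g_{k-1}$, equal to it on $D_k^{3\gamma}$ and outside $\inte C'$, and PL for $\mathcal S_{k-1}$ on $\inte C'$. Between the graphs of $g_{k-1}$ and $g_k$, replace the orbits of $\chi$ with the tracks
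\[
u\mapsto\Big(f_s(y),\ \big((1-s)g_{k-1}+sg_k\big)(f_s(y))\Big),\qquad s=u/T(y)\in[0,1].
\]
The result is a flow close to $\chi$ and equal to $\chi$ on $U_0$. The coordinates $(y,u)$ of consecutive slabs are PL compatible over $\inte C'$, so they define an invariant PL structure on $Q$. Over $D_k^{3\gamma}$ they are PL coordinates for the old structure. Hence the two structures agree on $Q\cap U_0$.
\qed

\begin{cor}\label{cor:flows}
If $n\neq4,5$, every flow on $M$ is traceable.
\end{cor}

\proof
Given $\eps>0$, let $X$ be the compact set of points which move by at least $\eps$ at some time $t\leq1/\eps$. Points outside $X$ are traced by constant arcs. Apply Proposition~\ref{prop:high} or~\ref{prop:lowflows} to a compact neighborhood of $\phi_{[0,1/\eps]}(X)$ which is disjoint from $\Fix\phi$.
\qed

\section{Obstructions}\label{sec:obstr}

\subsection{The wild arc.}
\begin{prop}\label{prop:arc}
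The time-one map of the semiflow in Section~\ref{ex:arc} is not cell-like.
\end{prop}

\proof
Let $o$ be the endpoint $0$ of the arc, and let $B$ be a small open ball of $M$ around $o$. The map $\phi_1$ sends the whole arc to $o$. Hence $\phi_1^{-1}(B\setminus\{o\})\subset P\times(0,3)$.

For small $\eta>0$ consider the graph
\[
P':=\{(p,1+\eta-f(p)):p\in P\}.
\]
If $f(p)\geq\eta$, then $\phi_1$ sends the corresponding point of $P'$ to the point $\eta$ of the arc. Otherwise it sends it to $(p,\eta-f(p))$. So $P'\subset\phi_1^{-1}(B\setminus\{o\})$ when $\eta$ is small.

If $\phi_1$ were cell-like, this preimage would be simply connected by Theorem~\ref{thm:CE}(i). The homotopy equivalence $P'\to P\times(0,3)$ would then be trivial on fundamental groups. This contradicts $\pi_1(P)\neq1$.
\qed

\subsection{Dimension four.}
\begin{prop}\label{prop:four}
A flow which drains a PL copy of $R$ is not traceable. Such flows are dense in the space of flows on any closed PL $4$-manifold.
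\end{prop}

\proof
Suppose that $\phi$ drains $R$ and that $\psi$ $o(1)$-traces $\phi$. Choose a compact neighborhood $C^+$ of $C$ and $\eta>0$ such that
\[
C^+\times[a-\eta,b+4\eta]\subset R,\qquad C^+\times[b,b+4\eta]\subset\inte B .
\]
Lemma~\ref{lem:section} gives a PL section $N\subset\inte B$ in $\{|t-b-2\eta|<\eta\}$. The forward $\psi$-arcs from the points of $Y$ to $N$ form a compact subset of $R$. A neighborhood of this set is identified by $\psi$, piecewise linearly, with an open subset of $N\times\RR$. Sliding along the $\RR$-factor gives a PL homeomorphism $h$ of $R$, with compact support, which moves $Y$ into $\inte B$. Then $h^{-1}(B)$ is a PL ball in $R$ containing $Y$, contrary to the choice of $Y$.

For density, let $\phi$ be a flow with a non-stationary point $x$. This is no restriction, since the trivial flow is a limit of non-trivial ones. Take a PL chart $\RR^4\subset M$ around $x$ of very small diameter, and regard $R$ as a subset of this chart. Choose a compact neighborhood $C\times[a,b]$ of $x$ in a flow box, contained in a round closed ball $\Omega$ of the chart. If $C$ is small, there are disjoint round closed balls $O$ and $O'$ with
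\[
x\in O\subset C\times[a,b],\qquad C\times\{b\}\subset O'.
\]

Let $k:\RR^4\to R$ be an orientation-preserving homeomorphism. After precomposing it with a diffeomorphism of $\RR^4$, we may assume that $k(O)\supset Y$ and $k(O')\subset\inte B$ for some PL ball $B\subset R$. By the four-dimensional annulus theorem \cite{Q3}, $k|_\Omega$ extends to a compactly supported homeomorphism $h$ of the chart. The flow $h\phi h^{-1}$ drains $R$, and it tends to $\phi$ as the chart shrinks.
\qed

\subsection{Dimension five.}
\begin{prop}\label{prop:five}
The flow in Section~\ref{ex:spiral} is not traceable.
\end{prop}

\proof
The flow has the flow box $\Sigma\times(-1,1)$ with $\Sigma=\{\rho<10\}\subset E_0$. Suppose that $\psi$ $o(1)$-traces it. Lemma~\ref{lem:section} gives a PL $o(1)$-section $N$ of $\psi$ over $\{\rho\leq9\}$, contained in $\{|t|<1/8\}$. The level $\Sigma\times\{-1/4\}$ is a topological section. By Lemma~\ref{lem:cob} and the five-dimensional case of Theorem~\ref{thm:thin}, the region between the two has a topological $o(1)$-product structure over $\{\rho\leq17/2\}$. Following its tracks, we identify $\{\rho<8\}$ with an open subset of $N$ by a map which changes $p$ by $o(1)$. This gives $\{\rho<8\}$ a PL structure.

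The $\psi$-orbit of a point of $S^3\times(2,4)\subset N$ follows the spiral once around and crosses $N$ again. In our coordinates the first return map is a PL open embedding
\[
f:S^3\times(2,4)\to S^3\times(4,8)
\]
within $o(1)$ of the translation by $3$. Let $S:=S^3\times\{3\}$. Then $f(S)$ is a locally flat sphere near $S^3\times\{6\}$ which separates the ends of $S^3\times(0,8)$. Moreover, $f$ maps the outer side of $S$ to the outer side of $f(S)$. By the annulus theorem, the region $W$ between $S$ and $f(S)$ is homeomorphic to $S^3\times[0,1]$.

Attach to $\{\rho\leq3\}$ an infinite sequence of copies of $W$, each glued to the next by $f$. Since $f$ is PL near $S$, the result is a PL manifold, and it is homeomorphic to $E_0$. Its end is an end of the infinite cyclic cover of the closed PL manifold $W/f$, which is homeomorphic to $S^3\times S^1$.

In dimension four, PL manifolds can be smoothed, also relative to a given smoothing near a closed set. Smooth $W/f$, lift this smoothing to the end, and extend it over the remaining compact part. This contradicts Theorem~\ref{thm:taubes}.
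\qed

\subsection{Proofs of Theorems~\ref{thm:B} and~\ref{thm:C}.}
By Theorem~\ref{thm:A}, the combinatorial semiflows are the traceable ones, so they form a closed set.

In Theorem~\ref{thm:B}, (i) implies (ii) by Proposition~\ref{prop:necessary}, and (ii) is equivalent to (iii) by Proposition~\ref{prop:limit}. If $n\neq4,5$, then (iii) implies (i) by Corollary~\ref{cor:flows} and closedness. If $n\leq3$, then (ii) holds by Proposition~\ref{prop:low}.

The three parts of Theorem~\ref{thm:C} follow from Propositions~\ref{prop:arc}, \ref{prop:four} and~\ref{prop:five}, again using closedness in the second part.
\qed

\section{Conclusions and future research.}\label{sec:conclu}

On a closed PL manifold, combinatorial vector fields approximate the same semiflows as PL flows do. Up to dimension three this is all of them, and from dimension six on it is those with cell-like time maps. In dimensions four and five we have the criterion of Theorem~\ref{thm:A} and the counterexamples, but no intrinsic description comparable to Theorem~\ref{thm:B}. These counterexamples are built from wild homeomorphisms, and we do not claim that flows given by differential equations are affected. Our existence proofs give no bound on the size of the triangulations.

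The main question left open concerns multivectors. Their regularity is a homological condition, and by Proposition~\ref{prop:acyclic} the obstruction of Section~\ref{ex:arc} is invisible to homology. Up to dimension six this brings no advantage to the multivectors of \cite{Mr} on triangulations, by Proposition~\ref{prop:multi}. That argument does not apply in higher dimensions, nor to the generalized multivectors of \cite{LKMW}. We do not know whether every semiflow on a manifold of dimension at least six has models made of small generalized multivectors. A positive answer would show that multivector fields reach strictly more of topological dynamics than Forman's vector fields.

\end{document}
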